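\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\OPT{\mathrm{OPT}}
\def\ERR{\mathrm{OPT}^{\mathrm{err}}}
\newcommand{\prob}[1]{{\sf Pr}\left(#1\right)}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Finding a heavy coin under arbitrary dependence:\\ the exact approximation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ coins is heavy or light, and the set of heavy coins has an arbitrary known distribution. We want to toss as few times as possible until some coin is heavy with posterior probability at least $1-\delta$. Chandrasekaran and Karp gave an optimal strategy for independent coins and asked what can be done for dependent ones. We determine, for every pair of biases, how closely the optimal adaptive strategy can be approached in polynomial time. There is an explicit constant $\rho\in(1,4)$, depending only on the biases, such that for $\delta\le 1/n$ a simple algorithm comes within a factor $\rho+\eta$ of the optimum, apart from an additive $O(\log(1/\delta))$ tosses, while the factor $\rho-\eta$ is NP-hard. For biases $1/2\pm\eps$ the threshold is $\rho=2(1+2\eps)/(1+\sqrt{1-4\eps^2})$. It tends to $4$, the threshold of min-sum set cover, as the noise vanishes, and to $1$ as $\eps\to0$. In the latter limit we obtain the optimal number of tosses, including its leading constant, from a convex program in the prior.
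\end{abstract}

\section{Introduction}

Finding a good arm of a multi-armed bandit with few samples is a basic problem of sequential decision making. Its worst-case sample complexity has long been known up to constant factors \cite{EMM02,MT04}. Chandrasekaran and Karp \cite{CK} asked for the best strategy itself, in a Bayesian model with two kinds of coins. For an infinite supply of independently heavy coins, they proved that it is optimal always to toss the coin most likely to be heavy. Independent populations are also the subject of \cite{LPXG11,MTN13}, and of \cite{JHR16} when the parameters are unknown. The proof in \cite{CK} treats each coin as a separate Markov system, so it needs independence. Its authors single this out as the main limitation of their result and ask for a strategy for dependent coins.

Work on dependent coins has concentrated on special priors. The case of exactly one heavy coin, the example suggested in \cite{CK}, goes back in its Brownian form to Posner and Rumsey \cite{PR66} and Zigangirov \cite{Z66}. Even there, observing the likeliest candidate is not optimal for every prior \cite{ERZ20}, although it is when the horizon is fixed \cite{DET26}. Cohen and Zhao \cite{CZ15} give policies for finding anomalous processes that are asymptotically optimal as $\delta\to0$ with $n$ fixed, a limit in which confirming a coin costs much more than locating it. Heydari, Tajer and Poor \cite{HTP16} study correlated sequences that are scanned in a linear order. For general active hypothesis testing, Gan, Jia and Li \cite{GJL21} obtain approximation ratios that are polylogarithmic in the number of hypotheses.

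Arbitrary priors are well understood when there is no noise. If one toss reveals the type of a coin, the problem is essentially min-sum set cover, whose approximation threshold is $4$ by a theorem of Feige, Lov\'asz and Tetali \cite{FLT04}. The factor $4$ has been extended to Pandora's problem with correlated boxes, against strategies that fix the order of the boxes in advance \cite{BHZ25}. With noise, a strategy can leave a coin half tested, return to it later, and use partial evidence about one coin to choose among the others. We know of no earlier constant-factor guarantee against such strategies for general priors.

In this work we find the approximation threshold for arbitrary priors at every noise level. The benchmark is the best fully adaptive strategy. Noise turns out to make the problem easier to approximate: the threshold is below $4$, and it tends to $1$ as the two biases approach each other.\\

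\noindent{\bf Setting.} Fix rationals $p,\eps$ with $0<p-\eps<p+\eps<1$, and let $q:=1-p$. A {\em heavy} coin shows heads with probability $p+\eps$ and a {\em light} coin with probability $p-\eps$. There are $n\ge2$ coins. The set $S\subseteq[n]$ of heavy coins is drawn from a prior $w$, given as a list of nonempty sets with their rational probabilities $w_S$. Given $S$, all tosses are independent.

A strategy tosses coins adaptively, possibly at random, and then outputs a coin. Its {\em cost} is the expected number of tosses. For $\delta\in(0,1/2]$, it is {\em $\delta$-certifying} if its output always has posterior probability at least $1-\delta$ of being heavy. This is the requirement of \cite{CK}. It is {\em $\delta$-correct} if its output is light with probability at most $\delta$. We write $\OPT(\delta)$ and $\ERR(\delta)$ for the infimum cost in these two classes, so that $\ERR(\delta)\le\OPT(\delta)$. A strategy runs in polynomial time if the work before its $t$-th toss is polynomial in $t$ and the input length. Logarithms are natural. Constants in $O(\cdot)$ depend only on $p$, $\eps$ and the accuracy parameter $\eta$.

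\subsection{Results}

Let $\Delta_H:=\log\frac{p+\eps}{p-\eps}$, $\Delta_T:=\log\frac{q+\eps}{q-\eps}$ and $\Delta:=\max\{\Delta_H,\Delta_T\}$. The likelihood ratio $\ell$ of a toss is $e^{\Delta_H}$ for heads and $e^{-\Delta_T}$ for tails. Let $\E_0$ denote expectation when all coins are light. Let $D_1:=\E_0[\ell\log\ell]$ and $D_0:=-\E_0[\log\ell]$ be the two Kullback--Leibler divergences.

A {\em trial} tosses one coin until the product of the likelihood ratios of these tosses is less than $1$. For a trial on a light coin, let $\mu<\infty$ be the expected length and $R$ the final product. Define
\[
\theta:=1-\E R,\qquad \kappa:=\frac{\theta}{\mu},\qquad \beta:=\E\sqrt R,\qquad
\rho:=\left(\frac{2(1-\E\sqrt R)}{1-\E R}\right)^2 .
\]
For $p=1/2$ we always have $R=(1-2\eps)/(1+2\eps)$, and so $\rho=2(1+2\eps)/(1+\sqrt{1-4\eps^2})$. For example, $\rho\approx1.21$ for biases $0.6$ and $0.4$. Our main result is that $\rho$ is the approximation threshold.

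\begin{theorem}\label{thm:alg}
For every $\eta>0$ there is a polynomial-time strategy that, for every prior and every $\delta$, is $\delta$-certifying and has cost at most
\[
(\rho+\eta)\,\OPT(\delta)+\frac{\log(1/\delta)}{D_1}+O(1+\delta n).
\]
If $p\le1/2$, $\delta\le1/n$, and no coin is heavy with prior probability above $1-1/n$, then its cost is at most $(\rho+\eta)\OPT(\delta)+O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For all $p,\eps$ and every $\eta>0$ there are constants $\gamma,\delta_0>0$ for which it is NP-hard, given a prior on $n$ coins, to distinguish
\[
\OPT(1/n)\le\gamma n\qquad\text{from}\qquad \ERR(\delta_0)\ge(\rho-\eta)\gamma n .
\]
Moreover, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time $(1/n)$-certifying strategy has cost at most $(\rho-\eta)\OPT(1/n)+o(n)$ for all priors.
\end{theorem}

Since $\rho>1$, the exact solution of \cite{CK} has no efficient counterpart for dependent coins at any noise level, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

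We can also say what the optimal cost is. A {\em schedule} is a function $x:[0,\infty)\to[0,\infty)^n$ with nondecreasing coordinates and $\sum_ix_i(t)=t$ for all $t$. With $x_S:=\sum_{i\in S}x_i$, put
\[
W_\sigma:=\inf_x\int_0^\sigma\sum_Sw_S\,e^{-x_S(t)}\,dt,\qquad W:=W_\infty .
\]
This is a convex program, with the exponential detection function of Koopman's search theory \cite{K57}, and it does not involve $p$ or $\eps$. We have $1\le W\le n$. If $S$ is a uniformly random set of $\alpha n$ coins, then $W=1/\alpha$, by Jensen's inequality and the uniform schedule.

\begin{theorem}\label{thm:value}
Fix $p$ and let $\eps\to0$. Let $n$, $w$ and $\delta\le1/n$ vary in such a way that no coin is heavy with prior probability above $1-1/n$ and $(W+\log(1/\delta))/\log n\to\infty$. Then
\[
\OPT(\delta)=(1+o(1))\,\frac{pq}{2\eps^2}\left(W+\log\frac1\delta\right).
\]
\end{theorem}

For independent coins that are heavy with probability $\alpha$, the upper bound of \cite{CK} is roughly $(16/\eps^2)(1/\alpha+\log(1/\delta))$. Theorem \ref{thm:value} shows that $W$ takes the place of $1/\alpha$ for a general prior, and gives the exact constant.

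The term $\delta n$ in Theorem \ref{thm:alg} is bounded when $\delta\le1/n$. For larger $\delta$ it can be removed if we constrain the error probability and allow a constant factor of slack in it.

\begin{theorem}\label{thm:err}
For every $\eta>0$ there are $c_\eta>0$ and a polynomial-time strategy that, for every prior and every $\delta$, is $\delta$-correct and has cost at most $(\rho+\eta)\ERR(c_\eta\delta)+\log(1/\delta)/D_1+O(1)$.
\end{theorem}

The proofs use several known ideas. The one-coin function $G$ below is a version of the game with a quitting cost from \cite{DTW03,CK}. Smoothing a fractional schedule with a kernel is due to Bansal, Batra, Farhadi and Tetali \cite{BBFT21}, and our kernel reduces to theirs when there is no noise. The reduction combines Feige's partition systems \cite{F98}, in a form close to \cite{DMMS20,BFF21}, with weighted copies as in \cite{FLT04}. The new ingredients are a relaxation that is valid for all adaptive strategies with noisy tosses, a kernel built from the law of $R$ that loses exactly the factor $\rho$, and a soundness analysis against adaptive strategies that arrives at the same factor.

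\subsection{Algorithm}

Fix a rational constant $\theta'\in[\theta/(1+\eta),\theta]$. For probability distributions $\lambda_1,\lambda_2,\dots$ on the coins, write
\[
F_k:=\sum_Sw_S\exp\Big(-\theta'\sum_{j\le k}\lambda_j(S)\Big),\qquad k\ge0.
\]

\begin{center}
\fbox{\begin{minipage}{5.8in}
{\bf Algorithm Scheduled-Trials}
\begin{enumerate}
\item Let $N:=\lceil(n/\theta')^2\rceil$. Find $\lambda_1,\dots,\lambda_N$ that minimize
$\Phi:=\sum_{k=0}^{N-1}F_k+(n/\theta')F_N$ to within an additive error of $1$. For $k>N$ let $\lambda_k$ be uniform.
\item For $k=1,2,\dots$: draw a coin $i$ from $\lambda_k$ and set $L\leftarrow1$. While $L\ge1$:
\begin{enumerate}
\item If the posterior probability that $i$ is heavy is at least $1-\delta$, output $i$ and halt.
\item Toss $i$ and multiply $L$ by the likelihood ratio of the outcome.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

Step 1 minimizes a convex function with polynomially bounded gradient over a product of simplices, which projected gradient descent does in polynomial time. The order in which the coins are tried does not depend on the outcomes.

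\section{Preliminaries}

A sequence of outcomes that completes a trial is $R$ times as likely for a heavy coin as for a light one. Hence a trial on a heavy coin ends with probability $\E R$, and {\em never ends} with probability $\theta$.

Let $H:=-\log R\in(0,\Delta_T]$. Wald's identity gives $D_0\mu=\E H$. Also $2(1-\sqrt R)/(1-R)=2/(1+\sqrt R)$. Therefore
\begin{equation}\label{eq:const}
1<\rho\le\frac{4}{(1+e^{-\Delta_T/2})^2}<4,\qquad
\frac{1-e^{-\Delta_T}}{\Delta_T}\,D_0\le\kappa\le D_0 .
\end{equation}

We next describe the best trade-off, for one coin, between the effort spent if it is light and the probability of missing it if it is heavy. Let $R_1,R_2,\dots$ be independent copies of $R$, and let $M_k:=R_1\cdots R_k$, with $M_0=1$. The measure $\nu:=\sum_{k\ge0}\mathrm{Law}(M_k)$ on $(0,1]$ is purely atomic and has infinite mass. It is finite on each $[u,1]$ because $\sum_k\E M_k=1/\theta$. With one further independent variable $\xi$, uniform on $(0,1)$, define
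\[
Z_k:=\nu((M_k,1])+\xi\,\nu(\{M_k\}),\qquad m(z):=\sup\{u:\nu([u,1])>z\}.
\]
For the atoms $u$ of $\nu$, the intervals $(\nu((u,1]),\nu([u,1]))$ are disjoint and cover $[0,\infty)$ up to a null set. The nonincreasing function $m$ equals $u$ on the interval of $u$. Consequently $Z_0<Z_1<\cdots$, the variable $Z_k$ is independent of $R_{k+1}$, and for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:rank}
M_k=m(Z_k),\qquad \E\sum_{k\ge0}\varphi(Z_k)=\int_0^\infty\varphi(z)\,dz .
\end{equation}
In particular $\int_0^\infty m=1/\theta$. Define
\[
f(x):=\theta\int_x^\infty m(z)\,dz,\qquad G(L):=\min_{x\ge0}\big(Lf(x)+\theta x\big).
\]
The function $f$ is convex and decreasing, and $f(0)=1$. One may think of $f(x)$ as the probability of missing a heavy coin after $x$ well-chosen trials.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item $\int_0^\infty f\le1/\theta$.
\item $G(1)=1$, $0\le G(L)\le L$, and $0\le G(L')-G(L)\le L'/L-1$ for $L'\ge L>0$.
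\item $\E_0G(L\ell)\ge G(L)-\kappa$ for all $L>0$.
\item If $x_\ell\ge0$ depends on the outcome of one toss, then $f(1/\mu+\E_0x_\ell)\le\E_0[\ell f(x_\ell)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N(x):=\#\{k\ge0:Z_k<x\}$. We have $M_{N(x)}=1-\sum_k\ind{Z_k<x}M_k(1-R_{k+1})$, so (\ref{eq:rank}) gives $\E N(x)=x$ and $\E M_{N(x)}=f(x)$. Since $Z_{N(x)}\ge x$, it follows that $f\le m$. This proves part 1.

The minimum defining $G(L)$ is attained at $x_L:=\nu([1/L,1])$, which is $0$ for $L<1$. Moreover $N(x_L)$ is the first $k$ with $LM_k<1$. Thus $Lf(x_L)\le1$, and $G(L')\le G(L)+(L'-L)f(x_L)\le G(L)+L'/L-1$. As a minimum of increasing linear functions, $G$ is concave and nondecreasing, with $G(0)=0$ and $G(L)\le L$. We have $G(L)=L$ for $L\le1$ because $m\le1$. This proves part 2.

Now toss a light coin until $L$ times the product of the likelihood ratios is below $1$, making no toss if $L<1$. This procedure consists of exactly $N(x_L)$ consecutive trials. By Wald's identity, $G(L)=\E[LM_{N(x_L)}+\theta N(x_L)]$ is the expectation of the final value plus $\kappa$ times the number of tosses. Conditioning on the first toss gives $G(L)=\kappa+\E_0G(L\ell)$ for $L\ge1$. For $L<1$, concavity gives $\E_0G(L\ell)\ge L\,\E_0G(\ell)=L(1-\kappa)\ge G(L)-\kappa$. This proves part 3.

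Finally, let $\bar x:=1/\mu+\E_0x_\ell$ and $L:=1/m(\bar x)$. Then $\bar x$ attains the minimum defining $G(L)$, so
\[
\E_0[L\ell f(x_\ell)+\theta x_\ell]\ge\E_0G(L\ell)\ge G(L)-\kappa=Lf(\bar x)+\theta\,\E_0x_\ell ,
\]
which is part 4.
\end{proof}

The hardness proof starts from label cover. The following form results from the PCP theorem \cite{ALMSS} and parallel repetition \cite{Raz}, applied to the clause--variable game of 3SAT-5 \cite{F98}.

\begin{theorem}\label{thm:lc}\cite{ALMSS,Raz,F98}
For every $s>0$ there are finite alphabets $\Sigma,\Sigma'$ for which the following is NP-hard. The input is a biregular bipartite graph with sides $U,U'$ and a surjective map $\pi_{uv}:\Sigma\to\Sigma'$ for each edge $uv$. Labelings $a:U\to\Sigma$ and $b:U'\to\Sigma'$ satisfy the edge $uv$ if $\pi_{uv}(a(u))=b(v)$. The task is to distinguish the case that some labelings satisfy every edge from the case that all labelings satisfy at most an $s$ fraction of the edges.
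\end{theorem}
By taking disjoint copies we may assume that $|U|$ exceeds any given constant.

\section{Correctness}

Let $L_S(t)$ be the product of the likelihood ratios of those among the first $t$ tosses that were made on coins of $S$. By Bayes' theorem, the posterior $w^t$ is proportional to $(w_SL_S(t))_S$, so step 2(a) takes polynomial time. A toss of coin $i$ multiplies the posterior odds that $i$ is heavy by $\ell$, whatever the prior. Hence a trial that would never end drives these odds to infinity almost surely.

Consider the run of the algorithm with step 2(a) deleted, and let $K$ be the number of trials it starts. If $K$ is finite, the last trial never ends.

\begin{lemma}\label{lem:K}
$\E K\le3+W/\theta'$. In particular, the algorithm halts almost surely and is $\delta$-certifying.
\end{lemma}
\begin{proof}
Given $S$, the first $k$ trials all end with probability $\prod_{j\le k}(1-\theta\lambda_j(S))$. Hence $\prob{K>k}\le F_k$, and $\prob{K>N+k}\le F_N(1-\theta'/n)^k$ because $S$ is nonempty. Summing gives $\E K\le\Phi$.

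Given a schedule $x$, take $\lambda_k(i):=(x_i(\theta'k)-x_i(\theta'(k-1)))/\theta'$. Then $F_k$ is the value at $t=\theta'k$ of the nonincreasing function $F(t):=\sum_Sw_Se^{-x_S(t)}$. So
\begin{equation}\label{eq:disc}
\sum_{k=0}^{N-1}F_k\le1+\frac1{\theta'}\int_0^{\theta'N}F(t)\,dt,\qquad F_N\le\frac1{\theta'N}\int_0^{\theta'N}F(t)\,dt .
\end{equation}
Since $W\le n$ and $N\ge(n/\theta')^2$, the minimum of $\Phi$ is at most $2+W/\theta'$.
\end{proof}

\section{Optimality of the Algorithm}

We show that no adaptive strategy costs much less than $W/(\rho\kappa)$. For a nonnegative vector $w$ and $0<\sigma<\infty$, let
\[
V_\sigma(w):=\inf_x\int_0^\sigma\sum_Sw_S\,f(x_S(t))\,dt ,
\]
where $x$ ranges over schedules. We first compare strategies with $V_\sigma$, and then $V_\sigma$ with $W_\sigma$.

\begin{lemma}\label{lem:relax}
Every $\delta$-correct strategy has cost at least $\mu(V_\sigma(w)-\delta\sigma)-1/\kappa$.
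\end{lemma}
\begin{proof}
We claim that $\mu V_\sigma(w^t)+t$ is a submartingale. Suppose that the current posterior is $w$ and that coin $i$ is tossed. Let $w^{(\ell)}$ be obtained from $w$ by multiplying $w_S$ by $\ell$ for all $S\ni i$. The probability of an outcome times the resulting posterior equals the probability of that outcome for a light coin times $w^{(\ell)}$. As $V_\sigma$ is homogeneous of degree one, its expected value after the toss is $\E_0V_\sigma(w^{(\ell)})$.

Take any schedules $x^{(\ell)}$, one for each outcome. Let $x$ be the schedule that gives the first $1/\mu$ units of time to coin $i$ and then follows $\E_0x^{(\ell)}$. For $S\ni i$, part 4 of Lemma \ref{lem:one} gives
\[
w_Sf(x_S(1/\mu+t))\le\E_0\big[w^{(\ell)}_Sf(x^{(\ell)}_S(t))\big].
\]
For $S\not\ni i$ the same inequality holds by convexity of $f$. Summing over $S$ and integrating gives $V_\sigma(w)\le1/\mu+\E_0V_\sigma(w^{(\ell)})$, which proves the claim.

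Let $T$ be the number of tosses, and assume $\E T<\infty$. Since $V_\sigma(w^t)\le\sigma$, optional stopping gives $\E T\ge\mu(V_\sigma(w)-\E V_\sigma(w^T))$. Let $\delta'$ be the posterior probability that the output is light, so that $\E\delta'\le\delta$. The schedule that gives all the time to the output coin shows that $V_\sigma(w^T)\le\int_0^\infty f+\delta'\sigma\le1/\theta+\delta'\sigma$.
\end{proof}

\subsection{Comparing the Two Programs}

Let $c:=2(1-\beta)=\theta\sqrt\rho$, and define the kernel
\[
\psi(u):=\E\min\{2\log_+u,\;H\},\qquad\text{where }\log_+u:=\log\max\{u,1\}.
\]

\begin{lemma}\label{lem:round}
$W_{c\sigma}\le\rho\,\theta\,V_\sigma(w)$.
\end{lemma}
\begin{proof}
Given a schedule $x$, put $y_i(t):=\int_0^\infty\psi(t/(cs))\,dx_i(s)$. Each $y_i$ is nondecreasing, and
\[
\sum_iy_i(t)=\frac tc\,\E\int_0^1\min\{-2\log v,H\}\,dv=\frac tc\,\E\int_0^He^{-r/2}\,dr=t .
\]
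So $y$ is a schedule. Substituting $ct$ for $t$ and applying Claim \ref{claim:kernel} to $x_S$, we get
\[
\int_0^{c\sigma}e^{-y_S(t)}\,dt\le\frac{c^2}{\theta}\int_0^\sigma f(x_S(t))\,dt
\]
for every $S$. Now average over $S$ and note that $c^2/\theta=\rho\theta$.
\end{proof}

\begin{claim}\label{claim:kernel}
For every continuous nondecreasing real function $x$ with $x(0)=0$,
\[
\int_0^\sigma\exp\Big(-\int_0^\infty\psi(t/s)\,dx(s)\Big)dt\le\frac c\theta\int_0^\sigma f(x(t))\,dt .
\]
\end{claim}
\begin{proof}
Let $s(z):=\min\{\sigma,\inf\{s:x(s)\ge z\}\}$ and $s_k:=s(Z_k)$. Fix $t\le\sigma$. The kernel vanishes on $[0,1]$, and $s_k$ is independent of $R_{k+1}$. So by (\ref{eq:rank}),
\[
\int_0^\infty\psi(t/s)\,dx(s)=\int_0^\infty\psi(t/s(z))\,dz=\E\sum_{k\ge0}\min\{2\log_+(t/s_k),\,-\log R_{k+1}\}.
\]
By Jensen's inequality, the integrand on the left of the claim is at most $\E\prod_{k\ge0}\varphi_k(t)$, where
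\[
\varphi_k(t):=\max\big\{R_{k+1},\,\min\{1,(s_k/t)^2\}\big\}\in[R_{k+1},1].
\]
The tail products $P_k:=\prod_{j\ge k}\varphi_j(t)\le1$ satisfy $P_k\le(\varphi_k(t)-R_{k+1})+R_{k+1}P_{k+1}$. Iterating, and using $M_k\to0$, we obtain
\[
\prod_{k\ge0}\varphi_k(t)\le\sum_{k\ge0}M_k\,(\varphi_k(t)-R_{k+1}).
\]
Direct integration gives $\int_0^\infty(\varphi_k(t)-R_{k+1})\,dt=2s_k(1-\sqrt{R_{k+1}})$. The left side of the claim is therefore at most
\[
c\sum_{k\ge0}\E[M_ks_k]=c\int_0^\infty m(z)s(z)\,dz .
\]
On the other hand, Fubini's theorem gives $\int_0^\sigma f(x(t))\,dt=\theta\int_0^\infty m(z)s(z)\,dz$.
\end{proof}

\subsection{The Lower Bounds}

For $\eta\in(0,1)$, let $D^{(\eta)}$ be the larger of the two R\'enyi divergences of order $1+\eta$ between a heavy and a light toss. That is, $e^{\eta D^{(\eta)}}=\max\{\E_0\ell^{1+\eta},\E_0\ell^{-\eta}\}$.

\begin{lemma}\label{lem:lower}
For all $\sigma>0$ and $\eta\in(0,1)$,
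\begin{align}
\ERR(\delta)&\ge\frac{W_\sigma-2\delta\sigma}{\rho\kappa}-\frac1\kappa,\label{eq:lb1}\\
\ERR(\delta)&\ge\frac{(1-\eta)W-2\delta n/\eta}{\rho\kappa}-\frac1\kappa.\label{eq:lb2}
\end{align}
If $\delta\le1/n$ and no coin is heavy with prior probability above $1-1/n$, then also
\begin{equation}\label{eq:lb3}
\OPT(\delta)\ge\frac{(1-\eta)W-2/\eta}{\rho\kappa}-\frac1\kappa+\frac{\log(1/\delta)-(2/\eta)\log n-\Delta}{D^{(\eta)}}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemmas \ref{lem:relax} and \ref{lem:round} with horizon $\sigma/c$. Since $\mu/c=1/(\kappa\sqrt\rho)\le2/(\rho\kappa)$, this gives (\ref{eq:lb1}). Continuing a schedule uniformly after time $\sigma$ shows that $W\le(1+n/\sigma)W_\sigma$. Taking $\sigma=n/\eta$ gives (\ref{eq:lb2}).

For (\ref{eq:lb3}), consider a $\delta$-certifying strategy that makes $T$ tosses, with $\E T<\infty$. Let $\delta_i(t)$ be the posterior probability that coin $i$ is light. Let $T_1\le T$ be the first time that some $\delta_i(t)\le1/n$. Stopping at $T_1$ is $(1/n)$-correct, so (\ref{eq:lb2}) bounds $\E T_1$ from below by the first two terms of (\ref{eq:lb3}).

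Let $P$ be the law of the next toss given the past, and $P_i$ its law given also that $i$ is light. An outcome $o$ multiplies $\delta_i$ by $P_i(o)/P(o)\in[e^{-\Delta},e^\Delta]$. Both $P$ and $P_i$ are mixtures of the heavy and light laws. The expression $\sum_oP(o)^{1+\eta}P_i(o)^{-\eta}$ is jointly convex in $(P,P_i)$, so it is at most $e^{\eta D^{(\eta)}}$. Hence one toss multiplies $Q_t:=\sum_i\delta_i(t)^{-\eta}$ by at most $e^{\eta D^{(\eta)}}$ in expectation. By Jensen's inequality, $\log Q_t-\eta D^{(\eta)}t$ is a supermartingale, and its increments are bounded. We have $Q_{T_1}\le n(ne^\Delta)^\eta$ and $Q_T\ge\delta^{-\eta}$. Optional stopping bounds $\E[T-T_1]$ from below by the last term of (\ref{eq:lb3}).
\end{proof}

\section{Number of Coin Tosses}

The next lemma converts a number of trials into a number of tosses. We state it for adaptive choices of coins, since it is needed again in Section \ref{sec:hard}.

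\begin{lemma}\label{lem:cost}
Consider any rule that performs trials one after another, choosing each coin from the past and from private randomness, possibly with a limit on the number of trials. Let $K$ be the number of trials it starts. If the rule is halted as soon as the coin under trial has posterior probability at least $1-\delta$ of being heavy, then its expected number of tosses is at most
\[
\mu\,\E K+\frac{\log\big((3+2\theta\,\E K)/\delta\big)+1+\Delta_H}{D_1}.
\]
\end{lemma}
\begin{proof}
Trials on light coins use at most $\mu\E K$ tosses in expectation.

Consider a trial on a heavy coin whose posterior probability at the start of the trial is $y<1-\delta$. Let $X$ be the running log-likelihood ratio of the trial. The trial ends when $X<0$, and it is {\em cut} by the halting rule when $X$ reaches
\[
B:=\log\frac{(1-\delta)(1-y)}{\delta y}\le\log\frac1{\delta y}.
\]
By Wald's identity, its expected length is at most $\prob{\text{cut}}(B+\Delta_H)/D_1$. At most one trial is cut in the whole run. Let $\mathcal C$ be the event that a trial on a heavy coin is cut, and let $Y$ be the starting posterior of that trial. Summing over the trials, the expected number of tosses of heavy coins is at most
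\[
\frac{\log(1/\delta)+\Delta_H+\E[\log(1/Y);\mathcal C]}{D_1}.
\]

For a heavy coin, $e^{-X}$ is a martingale. So from a level $X\ge B$, the walk later falls below $0$ with probability at most $e^{-B}$. If $y\le1/3$ then $e^{-B}\le1/2$, and hence $\prob{\text{cut}}\le2\theta$. A coin with posterior $y$ is heavy with conditional probability $y$. Summing over the trials again, we get $\prob{\mathcal C,\,Y\le z}\le2\theta z\,\E K$ for $z\le1/3$. With $A:=3+2\theta\E K$, this gives $\prob{\mathcal C,\,\log(1/Y)\ge r}\le Ae^{-r}$ for $r\ge\log A$. Therefore $\E[\log(1/Y);\mathcal C]\le\log A+1$.
\end{proof}

In the next three proofs we take $\eta$ small and rescale it at the end where necessary.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We use Algorithm Scheduled-Trials. By Lemmas \ref{lem:K} and \ref{lem:cost}, its cost is at most
\begin{equation}\label{eq:ub}
(1+\eta)\frac W\kappa+\frac{\log(1/\delta)}{D_1}+O(1+\log W)\le(1+2\eta)\frac W\kappa+\frac{\log(1/\delta)}{D_1}+O(1).
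\end{equation}
Together with (\ref{eq:lb2}), this gives the first bound, even with $\ERR$ in place of $\OPT$.

Next, $D_1-D_0=2p\Delta_H-2q\Delta_T$, and $x\log\frac{x+\eps}{x-\eps}$ is decreasing in $x>\eps$. So for $p\le1/2$ we have $D_1\ge D_0$, and $D^{(\eta)}\to D_1$ as $\eta\to0$. Since $\rho>1$, the second bound follows from (\ref{eq:ub}) and (\ref{eq:lb3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Discretize a nearly optimal schedule as in Lemma \ref{lem:K}, with $\theta'=\theta$ and no cutoff $N$. This makes $\E K$ at most $1+W/\theta$, up to an arbitrarily small error. Lemma \ref{lem:cost} and $\mu\le1/\kappa$ give
\[
\OPT(\delta)\le\frac{W+1}\kappa+\frac{\log(7W/\delta)+1+\Delta_H}{D_1}.
\]
Let $D:=2\eps^2/(pq)$. As $\eps\to0$, Taylor expansion gives $D_0\sim D_1\sim D$ and $D^{(\eta)}\sim(1+\eta)D$. By (\ref{eq:const}), $\kappa\sim D$ and $\rho\to1$. The display above gives the upper bound. The lower bound follows from (\ref{eq:lb3}) by letting first $\eps$ and then $\eta$ tend to $0$.
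\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
For $\delta\le1/n$, use the proof of Theorem \ref{thm:alg}. Suppose $\delta>1/n$. For $N=1,2,\dots$, compute distributions $\lambda_1,\dots,\lambda_N$ and a number $A_N$ with
\[
\sum_{k<N}F_k\le A_N\le2+W_{\theta'N}/\theta' .
\]
By (\ref{eq:disc}), this can be done by convex minimization. Stop at the first $N$ with $A_N\le\delta N/2$. Then $2\le N=O(n^2)$. Run step 2 of the algorithm with these distributions and with $\delta/2$ in place of $\delta$. If all $N$ trials end, output an arbitrary coin. This happens with probability at most $F_N\le A_N/N\le\delta/2$, so the strategy is $\delta$-correct.

Let $\sigma:=\theta'N$. By Lemma \ref{lem:cost}, the cost is at most $(1+2\eta)W_\sigma/\kappa+\log(1/\delta)/D_1+O(1)$. The minimality of $N$ gives $\delta(N-1)/2<2+W_\sigma/\theta'$, so $\delta\sigma\le2W_\sigma+5$. By (\ref{eq:lb1}), $\ERR(\eta\delta)\ge(1-4\eta)W_\sigma/(\rho\kappa)-O(1)$. The theorem follows.
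\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

The reduction uses integer constants $J,h,d$ and a soundness $s$, chosen in this order. Take an instance of Theorem \ref{thm:lc}, and let $k:=h|U|$ and $\zeta:=\sum_{j\le J}j^{-2}$. The coins are the quadruples
\[
(j,g,u,a)\in[J]\times[h]\times U\times\Sigma ,
\]
so $n=Jk|\Sigma|$. We call $j$ the {\em copy} of the coin. The heavy set is determined by three independent choices:
\begin{itemize}
\item a copy $j$, with probability $j^{-2}/\zeta$;
\item a {\em block} $e=(v,u_1,\dots,u_h)$, where $v\in U'$ is uniform and $u_1,\dots,u_h$ are independent uniform neighbors of $v$;
\item a uniformly random function $z:\Sigma'\to[h]$.
\end{itemize}
The heavy coins are those $(j,g,u_g,a)$ for which $z(\pi_{u_gv}(a))=g$. This set is nonempty because the maps are surjective. The prior has polynomial size, and each $u_g$ is uniform on $U$.

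\begin{lemma}\label{lem:yes}
If some labelings satisfy every edge, then $\displaystyle\OPT(1/n)\le\frac{4k(1+\log J)}{\rho\kappa\zeta}+O(\log n)$.
\end{lemma}
\begin{proof}
Let $a,b$ be the labelings. We use only the coins $(j,g,u,a(u))$, of which there are $k$ in each copy. Exactly one of these is heavy, namely the one in the chosen copy with $g=z(b(v))$ and $u=u_g$. Give a coin in copy $j$ the score $j^{-2}M$, where $M$ is the product of the final likelihood ratios of its completed trials. Always start the next trial on a coin of highest score.

Suppose that the heavy coin is in copy $j$. It receives $1/\theta$ trials in expectation. The probability that it completes exactly $i$ trials, with final ratios in a given set $\mathcal R$, is $\theta\,\E[M_i;(R_1,\dots,R_i)\in\mathcal R]$. In that case, every trial on another coin starts at a score of at least $j^{-2}M_i$. A light coin in copy $j'$ has successive scores $j'^{-2}M'_{i'}$, where $(M'_{i'})$ is an independent copy of $(M_i)$. For each $i'$, at most $j\sqrt{M'_{i'}/M_i}$ values of $j'$ satisfy $j'^{-2}M'_{i'}\ge j^{-2}M_i$. Since $\sum_i\E\sqrt{M_i}=1/(1-\beta)$, the expected number of trials on light coins is at most
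\[
\theta\sum_{i\ge0}\E\left[M_i\cdot\frac{kj}{(1-\beta)\sqrt{M_i}}\right]=\frac{\theta kj}{(1-\beta)^2}=\frac{4kj}{\rho\theta}.
\]
Averaging over $j$ gives $\E K\le1/\theta+4k(1+\log J)/(\rho\theta\zeta)$. Now apply Lemma \ref{lem:cost}.
\end{proof}

\begin{lemma}\label{lem:no}
Let $\tau:=\lceil Jk/\kappa\rceil$. Given $J$, the constants $h,d,s$ can be chosen so that the following holds for all large $|U|$. If all labelings satisfy at most an $s$ fraction of the edges, then the number $T$ of tosses of any $(1/J)$-correct strategy satisfies
\[
\E\min\{T,\tau\}\ge\frac{k}{\kappa\zeta}\,(4\log J-C),
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let the strategy keep tossing some fixed coin after it has given its output, and fix $t<\tau$. Changing measure to the one under which all coins are light,
\begin{equation}\label{eq:com}
\prob{T>t}+\frac1J\ge\E_0\sum_Sw_SL_S(t)\,\ind{T>t\text{ or the output is not in }S}.
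\end{equation}
We bound the contribution of each copy $j$. Fix $j$, and let $t_j$ be the number of the first $t$ tosses that are made in copy $j$. Below, ``tossed'' refers to the first $t$ tosses.

A coin $(j,g,u,a)$ {\em meets} the block $e$ if $u=u_g$. Its {\em class} in $e$ is then $(g,\pi_{uv}(a))$. Each coin of copy $j$ meets a random block with probability $1/|U|=h/k$. Call $e$ {\em spoiled} if two tossed coins meet it with classes $(g,b)$ and $(g',b)$ for some $g\ne g'$, or if $T\le t$ and the output meets it.

\medskip\noindent{\em Few blocks are spoiled.} Fix any history. The {\em list} of a pair $(g,u)$ is the set of labels $a$ such that $(j,g,u,a)$ was tossed. It is {\em long} if it has more than $d$ labels. There are at most $\tau/d$ long lists, so some $(g,u_g)$ has a long list with probability at most $\tau/(d|U|)=O(hJ/d)$.

Now fix $g\ne g'$. Label each $u$ by a random element of the list of $(g,u)$. Label each $v$ by $\pi_{u'v}(a')$, where $u'$ is a random neighbor of $v$ and $a'$ is a random element of the list of $(g',u')$. Use arbitrary labels where a list is empty. These labelings satisfy at most an $s$ fraction of the edges. Hence, with probability at most $d^2s$, the lists of $(g,u_g)$ and $(g',u_{g'})$ are both short and contain labels with the same image at $v$. For every history, a random block is thus spoiled with probability at most
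\begin{equation}\label{eq:spoil}
O(hJ/d)+h^2d^2s+1/|U|.
\end{equation}

\medskip\noindent{\em An unspoiled block behaves like independent coins.} Let $L_{g,b}$ be the product of the likelihood ratios of the tosses of class $(g,b)$ in $e$. If $e$ is unspoiled, the indicator in (\ref{eq:com}) equals $1$ for every $z$. Also, for each $b$, at most one $g$ has $L_{g,b}\ne1$. Averaging over $z$ and using $G(L)\le L$, we get
\[
\E_zL_S(t)=\prod_b\frac1h\sum_gL_{g,b}=\prod_{g,b}\Big(1+\frac{L_{g,b}-1}h\Big)\ge\exp(A_e),\qquad
A_e:=\sum_{g,b}\log\Big(1+\frac{G(L_{g,b})-1}h\Big).
\]
We follow $A_e$ over time, whether or not $e$ is spoiled. It starts at $0$ and changes only when the tossed coin meets $e$. If the class of that coin has current value $L$, the change is $\log(1+Y)$, where
\[
Y=\frac{G(L\ell)-G(L)}{h-1+G(L)} .
\]
By parts 2 and 3 of Lemma \ref{lem:one}, $|Y|=O(1/h)$ and $\E_0Y\ge-\kappa/(h-1)$ given the past. So for large $h$ the change is $O(1/h)$, with conditional mean at least $-\kappa/h-O(1/h^2)$.

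Let $N_e$ be the number of tosses of coins that meet $e$. Then $A_e\ge B_e-\kappa N_e/h-O(N_e/h^2)$, where $B_e$ is the value at time $t$ of a martingale and $\E_0B_e^2=O(\E_0N_e/h^2)$. Since $\exp(r-y)\ge\exp(-y)-|r|$ for $y\ge0$, every block satisfies
\[
\ind{e\text{ unspoiled}}\exp(A_e)\ge\exp(-\kappa N_e/h)-|B_e|-O(N_e/h^2)-\ind{e\text{ spoiled}} .
\]
The average of $N_e$ over $e$ is $ht_j/k=O(hJ)$. Take the expectation over $e$ and under $\E_0$. By Jensen's inequality, the first term contributes at least $\exp(-y_j)$, where $y_j:=\kappa\,\E_0t_j/k$. The next two terms are $O(\sqrt{J/h}+J/h)$ in expectation, and the last is bounded by (\ref{eq:spoil}). Choose $h$ large, then $d$ large, then $s$ small, so that these errors total at most $1/J$ for large $|U|$. Then (\ref{eq:com}) gives
\begin{equation}\label{eq:surv}
\prob{T>t}\ge\frac1\zeta\sum_{j\le J}j^{-2}\exp(-y_j)-\frac2J,\qquad\text{where }\sum_{j\le J}y_j=x:=\frac{\kappa t}k .
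\end{equation}

\medskip\noindent{\em Summing over time.} Suppose $2\le x<J$, and let $r:=x/2$. For real $j>0$, let $\varphi(j):=\min_{y\ge0}(j^{-2}\exp(-y)+y/r^2)$. This equals $(1+2\log(r/j))/r^2$ for $j\le r$ and $j^{-2}$ for $j\ge r$. The function $\varphi$ is decreasing and $\int_0^\infty\varphi=4/r$. Therefore
\[
\sum_{j\le J}j^{-2}\exp(-y_j)\ge\int_1^J\varphi-\frac x{r^2}=\frac4x-\frac{3+2\log r}{r^2}-\frac1J .
\]
Substitute this in (\ref{eq:surv}) and sum over the integers $t$ with $2\le\kappa t/k<J$. The terms $4/x$ sum to $(k/\kappa)4\log J$, up to an absolute constant times $k/\kappa$. The remaining terms also sum to at most an absolute constant times $k/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $\delta_0:=1/J$, and define the constant $\gamma$ by $\gamma n=4k(2+\log J)/(\rho\kappa\zeta)$. For large $|U|$, Lemma \ref{lem:yes} gives $\OPT(1/n)\le\gamma n$ in the satisfiable case. In the other case, Lemma \ref{lem:no} shows that every $\delta_0$-correct strategy has
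\[
\E\min\{T,\tau\}\ge\rho\,\frac{4\log J-C}{4\log J+8}\,\gamma n\ge\Big(\rho-\frac\eta2\Big)\gamma n,
\]
once $J$ is large enough. This proves the first assertion.

A strategy as in the second assertion is $\delta_0$-correct for large $n$. In the satisfiable case it has $\E\min\{T,\tau\}\le(\rho-\eta)\gamma n+o(n)$. Since $\tau=O(\gamma n)$ with a constant independent of the instance, a constant number of simulations of its first $\tau$ tosses would distinguish the two cases with high probability.
\end{proof}

\section{Discussion}

For dependent coins, the price of insisting on polynomial time is exactly the factor $\rho$, which is determined by the likelihood ratio at the end of a single trial. This factor is achieved without using the outcomes to choose the next coin. The upper and lower bounds also hold for observations from any finite alphabet whose likelihood ratios are positive and rational, since apart from the statements about specific $p$ and $\eps$ we used nothing else.

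Our guarantees include additive terms, and some questions about these remain open. When $p>1/2$ we have $D_0>D_1$, so it can be faster to confirm a coin by showing that other coins are light. We have not determined how well this can be exploited in polynomial time when $\log(1/\delta)$ dominates the cost. For $\delta$ much larger than $1/n$, Theorem \ref{thm:err} gives the factor $\rho$ for the error-probability criterion, but we do not know the threshold for the posterior criterion. Finally, our relaxation relies on all light coins having the same bias. If the biases can take many values, a light coin may reveal where the heavy ones are, and a different lower bound is needed.

\begin{thebibliography}{99}
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. {\em J. ACM}, 45, 1998.
\bibitem{BBFT21} N. Bansal, J. Batra, M. Farhadi, and P. Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. In {\em SODA}, 2021. arXiv:2007.09172.
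\bibitem{BHZ25} N. Bansal, Z. Huang, and Z. Zhu. Optimal 4-approximation for the correlated Pandora's problem. arXiv:2509.17029, 2025.
\bibitem{BFF21} S. Barman, O. Fawzi, and P. Ferm\'e. Tight approximation guarantees for concave coverage problems. arXiv:2010.00970, 2020.
\bibitem{CK} K. Chandrasekaran and R. Karp. Finding a most biased coin with fewest flips. In {\em COLT}, 2014. arXiv:1202.3639.
\bibitem{CZ15} K. Cohen and Q. Zhao. Active hypothesis testing for anomaly detection. {\em IEEE Trans. Inform. Theory}, 61, 2015.
\bibitem{DET26} H. Doerks, E. Ekstr\"om, and T. Tolonen-Weckstr\"om. The Brownian scanning problem over a fixed horizon. arXiv:2612.07553, 2026.
\bibitem{DMMS20} S. Dudycz, P. Manurangsi, J. Marcinkowski, and K. Sornat. Tight approximation for proportional approval voting. In {\em IJCAI}, 2020.
\bibitem{DTW03} I. Dumitriu, P. Tetali, and P. Winkler. On playing golf with two balls. {\em SIAM J. Discrete Math.}, 16, 2003.
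\bibitem{ERZ20} P. Ernst, L. C. G. Rogers, and Q. Zhou. When is it best to follow the leader? {\em Stochastic Process. Appl.}, 130, 2020.
\bibitem{EMM02} E. Even-Dar, S. Mannor, and Y. Mansour. PAC bounds for multi-armed bandit and Markov decision processes. In {\em COLT}, 2002.
\bibitem{F98} U. Feige. A threshold of $\ln n$ for approximating set cover. {\em J. ACM}, 45, 1998.
\bibitem{FLT04} U. Feige, L. Lov\'asz, and P. Tetali. Approximating min sum set cover. {\em Algorithmica}, 40, 2004.
\bibitem{GJL21} K. Gan, S. Jia, and A. Li. Greedy approximation algorithms for active sequential hypothesis testing. arXiv:2103.04250, 2021.
\bibitem{HTP16} J. Heydari, A. Tajer, and H. V. Poor. Quickest linear search over correlated sequences. {\em IEEE Trans. Inform. Theory}, 62, 2016.
\bibitem{JHR16} K. Jamieson, D. Haas, and B. Recht. On the detection of mixture distributions with applications to the most biased coin problem. arXiv:1603.08037, 2016.
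\bibitem{K57} B. O. Koopman. The theory of search III: The optimum distribution of searching effort. {\em Operations Research}, 5, 1957.
\bibitem{LPXG11} L. Lai, H. V. Poor, Y. Xin, and G. Georgiadis. Quickest search over multiple sequences. {\em IEEE Trans. Inform. Theory}, 57, 2011.
\bibitem{MTN13} M. L. Malloy, G. Tang, and R. D. Nowak. The sample complexity of search over multiple populations. {\em IEEE Trans. Inform. Theory}, 59, 2013.
\bibitem{MT04} S. Mannor and J. N. Tsitsiklis. The sample complexity of exploration in the multi-armed bandit problem. {\em J. Mach. Learn. Res.}, 5, 2004.
\bibitem{PR66} E. Posner and H. Rumsey. Continuous sequential decision in the presence of a finite number of hypotheses. {\em IEEE Trans. Inform. Theory}, 12, 1966.
\bibitem{Raz} R. Raz. A parallel repetition theorem. {\em SIAM J. Comput.}, 27, 1998.
\bibitem{Z66} K. Sh. Zigangirov. On a problem in optimal scanning. {\em Theory Probab. Appl.}, 11, 1966.
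\end{thebibliography}
\end{document}
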